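\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\B}{\mathbb B}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathrm E}
\renewcommand{\Pr}{\mathrm P}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\1}{\mathbf 1}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bU}{\mathbf U}
\newcommand{\bX}{\mathbf X}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{A short proof of the dependent multiplier central limit theorem\\
and of the bootstrap for the sequential empirical copula process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"ucher and Kojadinovic (\emph{Bernoulli} \textbf{22} (2016) 927--968)
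proved a dependent multiplier central limit theorem for the sequential
empirical process of a strongly mixing sequence, and deduced a bootstrap for
the sequential empirical copula process. We give a short, self-contained
proof. One fourth-moment bound and an average over signs yield tightness, and
L\'evy's characterization of Brownian motion identifies the limit. No blocking
and no earlier limit theorem for mixing sequences is used. The assumptions are
also weakened: the mixing rate $O(r^{-a})$ needs $a>3$ instead of $a>3+3d/2$,
the bandwidth may be $o(n)$ instead of $O(n^{1/2-\varepsilon})$, and the
multipliers need four moments instead of all. The passage to the copula
process is reduced to an identity for order statistics and the mean value
theorem.

\medskip\noindent
\emph{Keywords:} chaining; empirical copula; L\'evy's characterization;
multiplier central limit theorem; partial-sum process; strong mixing.
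\end{abstract}

\section{Introduction}

Consider a stretch $\bX_1,\dots,\bX_n$ of a strictly stationary
$d$-dimensional time series whose marginal distribution functions
$F_1,\dots,F_d$ are continuous. The unobservable vectors
$\bU_i=(F_1(X_{i1}),\dots,F_d(X_{id}))$ have uniform margins, and their
distribution function $C$ is the copula of the observations (Sklar
\cite{Skl}). Inference on $C$ is usually based on ranks. For $k\le i\le l$,
let $\hat U_{ij}^{k:l}$ be the rank of $X_{ij}$ among $X_{kj},\dots,X_{lj}$,
divided by $l-k+1$. With $\Delta=\{(s,t):0\le s\le t\le1\}$, the
\emph{two-sided sequential empirical copula process} is
\[
\Cb_n(s,t,\bu)=\frac1{\sqrt n}\sum_{i=\fl{ns}+1}^{\fl{nt}}
\bigl\{\1(\hat\bU_i^{\fl{ns}+1:\fl{nt}}\le\bu)-C(\bu)\bigr\},
\qquad (s,t,\bu)\in\Delta\times[0,1]^d .
\]

Its limit law depends on the unknown dependence structure and has to be
approximated by resampling. R\'emillard and Scaillet \cite{RS} did this with
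independent multipliers for independent data. Serially dependent multipliers
go back to B\"uhlmann \cite{Buh} and were brought to copulas by B\"ucher and
Ruppert \cite{BR}. The version for $\Cb_n$ is due to B\"ucher and Kojadinovic
\cite{BK}. Its basis is their dependent multiplier central limit theorem
\cite[Theorem 2.1]{BK}, which they combine with an asymptotic representation
of $\Cb_n$ \cite[Theorem 3.4]{BK} to validate the bootstrap
\cite[Proposition 4.2]{BK}.

In \cite{BK}, the finite-dimensional distributions are handled by a blocking
argument. Tightness is derived from a moment inequality for boxes, a
fluctuation lemma of Balacheff and Dupont \cite{BD} in the style of Bickel and
Wichura \cite{BW}, and the limit theorem of B\"ucher \cite{Buc} for the process
without multipliers. The last result rests in turn on a theorem of Rio
\cite{Rio} and on an Ottaviani-type inequality. Later work has moved to other
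settings. Doukhan \emph{et al.}\ \cite{DLLN} study a dependent wild bootstrap
for the empirical process. Scholze and Steland \cite{SS} prove tightness of
function-indexed sequential processes for nonstationary strongly mixing arrays
by means of a maximal inequality for partial sums of processes. Palm and Nagler
\cite{PN} obtain multiplier bootstraps under $\beta$-mixing by chaining with
coupling and truncation. We do not know of an earlier proof of the theorem of
\cite{BK} that avoids tools of this weight.

The aim of this note is to provide one. It rests on two observations.
\begin{itemize}
\item If time is treated as one more coordinate, tightness reduces to a
one-dimensional estimate. All dyadic boxes of a given shape inside a thin slab
are controlled at once by the fourth moment of a single function supported on
the slab. Of the multipliers, this step uses only their fourth moments and
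their independence from the data.
\item Once tightness is known, no central limit theorem has to be proved.
Conditionally on the multipliers, a covariance computation shows that every
subsequential limit is a continuous martingale with the right bracket.
Gaussianity and the independence of the replicates then follow together.
\end{itemize}
The individual devices are not new. Dyadic boxes combined with random signs in
strips are, as we recall it, the way Rio \cite[Chapter 7]{Rio} treats the
multivariate empirical distribution function. Identifying a limit through its
first two conditional moments is classical (Billingsley
\cite[Section 19]{Bil}). The largest-gap expansion of a fourth moment is
standard (Dehling and Philipp \cite{DP}) and is also used in \cite{BK}. For the
copula process we follow the direct argument of Segers \cite{Seg}, applied to
all windows simultaneously. Our contribution is the way these are combined, and
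the weaker assumptions that result.

Section~\ref{sec:clt} states the multiplier central limit theorem.
Sections~\ref{sec:cop} and~\ref{sec:boot} state the two results on $\Cb_n$.
Each of the three is proved in its own appendix.

Throughout, $\leadsto$ is weak convergence as in van der Vaart and Wellner
\cite{VW}, and outer expectations and probabilities are understood where
needed. We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|_\infty$ for the
supremum norm, and
$w_\delta(b)=\sup\{|b(x)-b(y)|:\|x-y\|_\infty\le\delta\}$. A sequence of
processes $b_n$ is \emph{asymptotically equicontinuous} if
$\lim_{\delta\downarrow0}\limsup_n\Pr\{w_\delta(b_n)>\varepsilon\}=0$ for every
$\varepsilon>0$. We discard the null event on which some $U_{ij}$ equals $0$.

\section{The dependent multiplier central limit theorem under strong mixing}
\label{sec:clt}

The strong mixing coefficients of $(\bU_i)_{i\in\Z}$ are $\alpha_0=1/2$ and,
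for $r\ge1$, the supremum $\alpha_r$ of $|\Pr(A\cap B)-\Pr(A)\Pr(B)|$ over
$A\in\sigma(\bU_i:i\le0)$ and $B\in\sigma(\bU_i:i\ge r)$. They do not exceed
those of $(\bX_i)_{i\in\Z}$. The multipliers $(\xi_{i,n})_{i\in\Z}$ are subject
to three assumptions.
\begin{itemize}
\item[(M1$'$)] For each $n$ the sequence is strictly stationary, with
$\E\xi_{0,n}=0$ and $\E\xi_{0,n}^2=1$. Moreover
$\sup_n\E\xi_{0,n}^4<\infty$.
\item[(M2$'$)] There are positive constants $\ell_n=o(n)$ such that
$\xi_{i,n}$ and $\xi_{i+h,n}$ are independent whenever $h>\ell_n$.
\item[(M3$'$)] For each fixed $h\in\Z$, $\E(\xi_{0,n}\xi_{h,n})\to1$ as
$n\to\infty$.
\end{itemize}
These are implied by (M1)--(M3) of \cite{BK}. There, all moments are bounded,
$\ell_n\to\infty$, and $\E(\xi_{0,n}\xi_{h,n})=\varphi(h/\ell_n)$ for a
function $\varphi$ that is continuous at $0$ with $\varphi(0)=1$.

Fix $M\ge1$. Let $(\xi^{(m)}_{i,n})_{i\in\Z}$, $1\le m\le M$, be independent
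copies of such a sequence, jointly independent of the sample, and put
$\xi^{(0)}_{i,n}=1$. For $0\le m\le M$, define
\[
\tilde\B_n^{(m)}(s,\bu)=\frac1{\sqrt n}\sum_{i=1}^{\fl{ns}}
\xi^{(m)}_{i,n}\{\1(\bU_i\le\bu)-C(\bu)\},\qquad(s,\bu)\in[0,1]^{d+1}.
\]
Thus $\tilde\B_n=\tilde\B_n^{(0)}$ is the ordinary sequential empirical
process. Finally, let
$\sigma_C(\bu,\bv)=\sum_{h\in\Z}\Cov\{\1(\bU_0\le\bu),\1(\bU_h\le\bv)\}$.

\begin{theorem}[Dependent multiplier central limit theorem]\label{thm:clt}
Suppose that \textup{(M1$'$)--(M3$'$)} hold and that $\alpha_r=O(r^{-a})$ for
some $a>3$. Then
\[
\bigl(\tilde\B_n,\tilde\B_n^{(1)},\dots,\tilde\B_n^{(M)}\bigr)\leadsto
\bigl(\B_C,\B_C^{(1)},\dots,\B_C^{(M)}\bigr)
\quad\text{in }\{\ell^\infty([0,1]^{d+1})\}^{M+1}.
\]
The $M+1$ limit processes are independent. Each is centered Gaussian, with
continuous paths and covariance $(s\wedge t)\,\sigma_C(\bu,\bv)$.
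\end{theorem}

The proof is in Appendix~\ref{app:clt}. Some comments are in order.
\begin{itemize}
\item Theorem 2.1 of \cite{BK} is the special case in which (M1)--(M3) hold,
$a>3+3d/2$ and $\ell_n=O(n^{1/2-\varepsilon})$.
\item Assumption (M2$'$) asks only for pairwise independence. Assumption
(M3$'$) also covers the moving average multipliers of
\cite[Section 5.2.1]{BK}, for which (M3) holds only asymptotically.
\item The convergence of $\tilde\B_n$ is proved along the way and is not an
input. For $\tilde\B_n$ alone, $a>1$ is known to suffice \cite{Buc}; our
argument does not reach that rate.
\item Joint convergence of this form is equivalent to the usual conditional
notion of bootstrap consistency; see \cite[Section 3]{BK19}.
\end{itemize}

\section{Asymptotic representation of the sequential empirical copula process}
\label{sec:cop}

No mixing assumption is made in this section. Of the following three
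conditions, the first is slightly weaker than its counterpart in \cite{BK} and
the other two are unchanged. The second was introduced by Segers \cite{Seg}.

\begin{condition}\label{c:weak}
In $\ell^\infty([0,1]^{d+1})$, $\tilde\B_n\leadsto\B_C$ for a tight process
$\B_C$ with continuous paths.
\end{condition}

\begin{condition}\label{c:pd}
Each partial derivative $\dot C_j=\partial C/\partial u_j$ is defined and
continuous on the set $\{\bu\in[0,1]^d:0<u_j<1\}$.
\end{condition}

\begin{condition}\label{c:ties}
Almost surely, $X_{1j},\dots,X_{nj}$ are distinct for each $j$.
\end{condition}

Set $\dot C_j(\bu)=0$ if $u_j\in\{0,1\}$. Since $C$ is a copula,
$0\le\dot C_j\le1$. Let $\bu^{(j)}$ be obtained from $\bu$ by replacing every
coordinate but the $j$th by $1$. The formula
\begin{equation}\label{eq:Psi}
(\Psi b)(s,t,\bu)=b(t,\bu)-b(s,\bu)
-\sum_{j=1}^d\dot C_j(\bu)\{b(t,\bu^{(j)})-b(s,\bu^{(j)})\}
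\end{equation}
defines a bounded linear map $\Psi$ from $\ell^\infty([0,1]^{d+1})$ to
$\ell^\infty(\Delta\times[0,1]^d)$. The next result is
\cite[Theorem 3.4]{BK}; see Appendix~\ref{app:cop} for its proof.

\begin{theorem}[Asymptotic representation]\label{thm:cop}
If Conditions~\ref{c:weak}--\ref{c:ties} hold, then
$\|\Cb_n-\Psi\tilde\B_n\|_\infty\to0$ in probability. Hence
$\Cb_n\leadsto\Cb_C=\Psi\B_C$ in $\ell^\infty(\Delta\times[0,1]^d)$.
\end{theorem}

\section{The dependent multiplier bootstrap for $\Cb_n$}\label{sec:boot}

Let $C_{1:n}$ be the empirical distribution function of
$\hat\bU_1^{1:n},\dots,\hat\bU_n^{1:n}$. For $1\le m\le M$, an observable
substitute for $\tilde\B_n^{(m)}$ is
\[
\hat\B_n^{(m)}(s,\bu)=\frac1{\sqrt n}\sum_{i=1}^{\fl{ns}}
\xi_{i,n}^{(m)}\{\1(\hat\bU_i^{1:n}\le\bu)-C_{1:n}(\bu)\}.
\]
The replicate $\hat\Cb_n^{(m)}$ is the right-hand side of \eqref{eq:Psi} with
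$b=\hat\B_n^{(m)}$ and with estimators $\dot C_{j,n}$ in place of $\dot C_j$.
As in \cite{Seg,BK}, these estimators satisfy the following.

\begin{condition}\label{c:est}
The functions $|\dot C_{j,n}|$ are bounded by a constant $K$. For all $j$ and
$\delta\in(0,1/2)$, $\dot C_{j,n}\to\dot C_j$ in probability, uniformly on
$\{\bu:\delta\le u_j\le1-\delta\}$.
\end{condition}

Appendix~\ref{app:boot} proves the following extension of
\cite[Proposition 4.2]{BK}.

\begin{proposition}[Validity of the bootstrap]\label{prop:boot}
Under the assumptions of Theorem~\ref{thm:clt} and
Conditions~\ref{c:pd}, \ref{c:ties} and~\ref{c:est},
\[
\bigl(\Cb_n,\hat\Cb_n^{(1)},\dots,\hat\Cb_n^{(M)}\bigr)\leadsto
\bigl(\Psi\B_C,\Psi\B_C^{(1)},\dots,\Psi\B_C^{(M)}\bigr)
\quad\text{in }\{\ell^\infty(\Delta\times[0,1]^d)\}^{M+1}.
\]
The limit consists of $M+1$ independent copies of $\Cb_C$.
\end{proposition}

\appendix

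\section{Proof of Theorem~\ref{thm:clt}}\label{app:clt}

We use three textbook facts.
\begin{itemize}
\item[(F1)] \emph{Covariance inequality} \cite[Theorem A.5]{HH}. If $G$ is a
bounded function of $(\bU_i)_{i\le p}$ and $H$ is a bounded function of
$(\bU_i)_{i\ge p+r}$, then
$|\Cov(G,H)|\le4\alpha_r\|G\|_\infty\|H\|_\infty$.
\item[(F2)] \emph{Prohorov's theorem} \cite[Theorem 1.3.9 and Section
1.5]{VW}. Suppose that a sequence of processes on a compact subset of a
Euclidean space is asymptotically equicontinuous and is tight at each point.
Then every subsequence has a further subsequence that converges weakly to a
tight process with continuous paths. Conversely, weak convergence to such a
process implies asymptotic equicontinuity. The law of a tight process is
determined by its finite-dimensional distributions.
\item[(F3)] \emph{L\'evy's characterization} \cite[Theorem 3.3.16]{KS}. Let
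$T$ be a continuous process with $T(0)=0$, such that $T(s)$ and
$T(s)^2-\tau^2s$ are martingales in a filtration $(\mathcal G_s)$. Then, for
$s<t$, $T(t)-T(s)$ is independent of $\mathcal G_s$ and has law
$N(0,(t-s)\tau^2)$.
\end{itemize}
The letter $c$ denotes constants that do not depend on $n$ and may change from
line to line.

For the first two lemmas, let $\zeta_1,\dots,\zeta_n$ be any random weights
that are independent of the sample and satisfy $\E\zeta_i^4\le\kappa$. In these
lemmas, $c$ depends only on $d$, $a$, $\kappa$ and $(\alpha_r)$. Put
$V_i=(i/n,\bU_i)\in(0,1]^{d+1}$ and, for bounded Borel $f$,
\[
Z(f)=\frac1{\sqrt n}\sum_{i=1}^n\zeta_i\{f(V_i)-\E f(V_i)\}.
\]
We write $Z(A)=Z(\1_A)$ for a set $A$ and $Z(x)=Z((0,x])$ for a point
$x\in[0,1]^{d+1}$. With $\zeta_i=\xi_{i,n}^{(m)}$, the process $x\mapsto Z(x)$
is $\tilde\B_n^{(m)}$. A \emph{box} is a product of $d+1$ left-open,
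right-closed subintervals of $(0,1]$. A \emph{slab of width $\delta$} is a box
with one side of length $\delta$ and all other sides equal to $(0,1]$.

\begin{lemma}[Fourth moment on a slab]\label{lem:mom}
If $S$ is a slab of width $\delta\ge1/n$ and $|f|\le\1_S$, then
$\E Z(f)^4\le c\,\delta^{2-3/a}$.
\end{lemma}

\begin{proof}
Let $p_i=\Pr(V_i\in S)$. The sum of the $p_i$ equals $n\delta$ if the thin side
of $S$ is a space coordinate, and is at most $n\delta+1$ if it is the time
coordinate. In both cases,
\begin{equation}\label{eq:mass}
\textstyle\sum_{i=1}^n p_i\le2n\delta .
\end{equation}
The variables $Y_i=f(V_i)-\E f(V_i)$ are centered, with $|Y_i|\le2$ and
$\E|Y_i|\le2p_i$. Put $\mu_i(g)=\min(p_i,\alpha_g)$.

Let $i\le j\le k\le l$, and let $g$ be the largest of the gaps $j-i$, $k-j$,
$l-k$. Cut the product $Y_iY_jY_kY_l$ at that gap into $GH$, with $Y_i$ in $G$.
By (F1) and the bound $|\Cov(G,H)|\le2\|H\|_\infty\E|G|$, we have
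$|\Cov(G,H)|\le c\mu_i(g)$. The product $\E G\,\E H$ vanishes unless the cut is
in the middle. In that case it equals $\Cov(Y_i,Y_j)\Cov(Y_k,Y_l)$, and the
same two bounds apply to each factor. Hence
\[
|\E(Y_iY_jY_kY_l)|\le c\{\mu_i(g)+\mu_i(j-i)\mu_k(l-k)\}.
\]
Given $i$ and $g$, there are at most $3(g+1)^2$ choices of $(j,k,l)$. Also,
$|\E(\zeta_i\zeta_j\zeta_k\zeta_l)|\le\kappa$ by H\"older's inequality.
Therefore
\[
\E Z(f)^4\le\frac c{n^2}\sum_{i=1}^n\sum_{g\ge0}(g+1)^2\mu_i(g)
+\frac c{n^2}\Bigl\{\sum_{i=1}^n\sum_{g\ge0}\mu_i(g)\Bigr\}^2 .
\]
For $b\in\{1,3\}$, splitting the sum at $g+1=p_i^{-1/a}$ and using $a>b$ gives
$\sum_g(g+1)^{b-1}\mu_i(g)\le c\,p_i^{1-b/a}$. By concavity and
\eqref{eq:mass}, $\sum_ip_i^{1-b/a}\le n(2\delta)^{1-b/a}$. Thus
$\E Z(f)^4\le c(n^{-1}\delta^{1-3/a}+\delta^{2-2/a})$, and the claim follows
from $1/n\le\delta\le1$.
\end{proof}

\begin{lemma}[Modulus of continuity]\label{lem:mod}
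Let $\theta=(1-3/a)/4>0$. For every integer $L\ge0$ with $2^L\le n$,
\[
\|w_{2^{-L}}(Z)\|_4\le c\sum_{r\ge L}(r+1)^d\,2^{-\theta r}.
\]
\end{lemma}

\begin{proof}
Define $N$ by $2^N\le n<2^{N+1}$. The \emph{dyadic intervals of level $r$} are
the $2^r$ intervals $((l-1)2^{-r},l2^{-r}]$ in $(0,1]$. A \emph{dyadic box of
shape} $k=(k_0,\dots,k_d)$ is a product of dyadic intervals of levels
$k_0,\dots,k_d$. Put $|k|=\max_jk_j$.

\emph{Boxes of one shape.} Let $|k|=r\le N$, and let $\Gamma_k$ be the maximum
of $|Z(A)|$ over the dyadic boxes $A$ of shape $k$. In a direction $j$ with
$k_j=r$, cut the cube into $2^r$ dyadic slabs of width $2^{-r}$. Each box of
shape $k$ lies in one of them. Fix such a slab $S$, and let $A$ range over the
boxes of shape $k$ in $S$. They are disjoint, so for any signs
$\epsilon_A=\pm1$ the function $f_\epsilon=\sum_A\epsilon_A\1_A$ satisfies
$|f_\epsilon|\le\1_S$. If $\operatorname{Av}$ denotes the average over all
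choices of signs, then
\[
\max_AZ(A)^4\le\Bigl\{\sum_AZ(A)^2\Bigr\}^2
=\{\operatorname{Av}Z(f_\epsilon)^2\}^2\le\operatorname{Av}Z(f_\epsilon)^4 .
\]
By Lemma~\ref{lem:mom}, the right-hand side has expectation at most
$c\,2^{-r(2-3/a)}$. Summing over the $2^r$ slabs gives
\begin{equation}\label{eq:Gamma}
\|\Gamma_k\|_4\le c\,2^{-\theta|k|}.
\end{equation}

\emph{Subsets of the thinnest slabs.} Let $S$ be a dyadic slab of width
$\delta=2^{-N}$, and let $Z'$ be defined as $Z$ with weights $|\zeta_i|$. For
every Borel set $A\subset S$,
\[
|Z(A)|\le\frac1{\sqrt n}\sum_{i=1}^n|\zeta_i|\{\1_S(V_i)+\Pr(V_i\in S)\}
=Z'(S)+\frac2{\sqrt n}\sum_{i=1}^n|\zeta_i|\Pr(V_i\in S)=:\Lambda_S .
\]
Lemma~\ref{lem:mom} and \eqref{eq:mass} give
$\|\Lambda_S\|_4\le c\,\delta^{(2-3/a)/4}+c\sqrt n\,\delta$. Since
$\sqrt n\,\delta\le(2\delta)^{1/2}$, it follows that
$\E\Lambda_S^4\le c\,\delta^{2-3/a}$. There are at most $(d+1)2^N$ such slabs,
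so $\Lambda=\max_S\Lambda_S$ satisfies
\begin{equation}\label{eq:Lambda}
\|\Lambda\|_4\le c\,2^{-\theta N}.
\end{equation}

\emph{Decomposition.} Let $B$ be a box with a side of length at most $2^{-L}$.
In each side of $B$, take the maximal dyadic intervals of level at most $N$.
They are disjoint. There are at most two of each level, because the middle one
of three would have its parent inside the side. What they leave uncovered lies
in at most two intervals of level $N$. The products of these intervals are
disjoint dyadic boxes in $B$, at most $2^{d+1}$ of each shape, and only shapes
with $L\le|k|\le N$ occur. The rest of $B$ lies in at most $2(d+1)$ dyadic
slabs of width $2^{-N}$. Hence
\[
|Z(B)|\le2^{d+1}\sum_{L\le|k|\le N}\Gamma_k+2(d+1)\Lambda .
\]
If $\|x-y\|_\infty\le2^{-L}$, changing one coordinate at a time writes
$Z(x)-Z(y)$ as a sum of at most $d+1$ terms $\pm Z(B)$ with $B$ as above. At
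most $(d+1)(r+1)^d$ shapes have $|k|=r$, so \eqref{eq:Gamma} and
\eqref{eq:Lambda} finish the proof.
\end{proof}

From now on, $\E_\xi$ and $\Cov_\xi$ are conditional on all the multipliers,
and we drop the index $n$ from $\xi^{(m)}_{i,n}$.

\begin{lemma}[Conditional variance]\label{lem:var}
Let $f_0,\dots,f_M$ be bounded Borel functions with $\E f_m(\bU_0)=0$, and let
$0\le s<t\le1$. Put
\[
D_n=\frac1{\sqrt n}\sum_{i=\fl{ns}+1}^{\fl{nt}}\sum_{m=0}^M
\xi_i^{(m)}f_m(\bU_i),\qquad
\tau^2=\sum_{m=0}^M\sum_{h\in\Z}\E\{f_m(\bU_0)f_m(\bU_h)\}.
\]
Then $\E_\xi D_n=0$ and $\E_\xi D_n^2\to(t-s)\tau^2$ in $L^1$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, write
\[
\E_\xi D_n^2=\sum_{m,m'}\sum_{h\in\Z}
\E\{f_m(\bU_0)f_{m'}(\bU_h)\}\,A_n^{m,m'}(h),\qquad
A_n^{m,m'}(h)=\frac1n\sum_i\xi_i^{(m)}\xi_{i+h}^{(m')},
\]
where $i$ and $i+h$ both lie in $(\fl{ns},\fl{nt}]$. The coefficients are
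absolutely summable by (F1), and $\E|A_n^{m,m'}(h)|\le1$. It is therefore
enough to show that $A_n^{m,m'}(h)\to(t-s)\1(m=m')$ in $L^1$ for fixed $h$.

Replacing $\xi_{i+h}^{(m')}$ by $\xi_i^{(m')}$ changes $A_n^{m,m'}(h)$ in $L^1$
by at most $\{2-2\E(\xi_{0,n}\xi_{h,n})\}^{1/2}$, which tends to $0$ by
(M3$'$). The products $\xi_i^{(m)}\xi_i^{(m')}$ have mean $\1(m=m')$ and
bounded variance, and by (M2$'$) they are uncorrelated at lags above $\ell_n$.
So after the replacement the mean tends to $(t-s)\1(m=m')$, and the variance is
at most $c(\ell_n+1)/n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By Lemma~\ref{lem:mod}, each $\tilde\B_n^{(m)}$, $0\le m\le M$, is
asymptotically equicontinuous. Since it vanishes at the origin, the case $L=0$
also gives
\begin{equation}\label{eq:ui}
\sup_n\E\|\tilde\B_n^{(m)}\|_\infty^4<\infty .
\end{equation}
By (F2) on $\{0,\dots,M\}\times[0,1]^{d+1}$, it suffices to identify the
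finite-dimensional distributions of the limit $W=(W^{(0)},\dots,W^{(M)})$ along
any weakly convergent subsequence. Such a limit has continuous paths and
vanishes at time $0$. Let $\mathcal G_s$ be generated by the values of $W$ at
times up to $s$.

Fix real numbers $\lambda_{m,\bu}$, finitely many of them nonzero, and put
\[
T_n(s)=\sum_{m,\bu}\lambda_{m,\bu}\tilde\B_n^{(m)}(s,\bu),\qquad
T(s)=\sum_{m,\bu}\lambda_{m,\bu}W^{(m)}(s,\bu).
\]
For $s<t$, the increment $D_n=T_n(t)-T_n(s)$ has the form in
Lemma~\ref{lem:var}, with
\begin{equation}\label{eq:tau}
\tau^2=\sum_m\sum_{\bu,\bv}\lambda_{m,\bu}\lambda_{m,\bv}\,\sigma_C(\bu,\bv).
\end{equation}

Let $G$ be a bounded continuous function of finitely many values of $W$ at
times at most $s_0$, where $s_0<s$. Let $G_n$ be the same function of the
$\tilde\B_n^{(m)}$. Given the multipliers, $G_n$ depends only on the $\bU_i$
with $i\le\fl{ns_0}$, and $D_n$ only on those with $i>\fl{ns}$. Moreover,
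$|D_n|\le c\,n^{-1/2}\sum_{i\le n}\sum_m|\xi_i^{(m)}|$, and this bound has
second moment $O(n)$. Applying (F1) conditionally gives, for $b=1,2$,
\[
\E|\Cov_\xi(G_n,D_n^b)|\le c\,n\,\alpha_{\fl{ns}+1-\fl{ns_0}}=O(n^{1-a}).
\]
Thus $\E(G_nD_n^b)=\E(G_n\E_\xi D_n^b)+o(1)$. By Lemma~\ref{lem:var},
$\E(G_nD_n)\to0$ and $\E[G_n\{D_n^2-(t-s)\tau^2\}]\to0$. The uniform
integrability supplied by \eqref{eq:ui} lets us pass to the limit. With
$D=T(t)-T(s)$, we obtain
\[
\E(GD)=0,\qquad \E[G\{D^2-(t-s)\tau^2\}]=0 .
\]
The variables $G$ (constants only, if $s=0$) are closed under products, and
they generate $\mathcal G_s$ because the paths are continuous. Hence
$\E(D\mid\mathcal G_s)=0$ and $\E(D^2\mid\mathcal G_s)=(t-s)\tau^2$. In other
words, $T(s)$ and $T(s)^2-\tau^2s$ are martingales.

By (F3), $T(t)-T(s)$ is $N(0,(t-s)\tau^2)$ and independent of $\mathcal G_s$.
The $\lambda_{m,\bu}$ were arbitrary, so $W$ has independent centered Gaussian
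increments in time. By \eqref{eq:tau},
\[
\Cov\{W^{(m)}(s,\bu),W^{(m')}(t,\bv)\}
=\1(m=m')\,(s\wedge t)\,\sigma_C(\bu,\bv).
\]
The components of $W$ are jointly Gaussian and uncorrelated, hence independent,
and each has the stated law.
\end{proof}

\section{Proof of Theorem~\ref{thm:cop}}\label{app:cop}

By Condition~\ref{c:weak} and (F2), $\tilde\B_n$ is asymptotically
equicontinuous and $\|\tilde\B_n\|_\infty=O_\Pr(1)$. Almost surely, each
$X_{ij}$ is the $U_{ij}$-quantile of $F_j$. Under Condition~\ref{c:ties}, the
$U_{ij}$ therefore have no ties and have the same ranks as the $X_{ij}$.

Fix $(s,t,\bu)$, and put $q=\fl{nt}-\fl{ns}$ and
$\beta=\tilde\B_n(t,\cdot)-\tilde\B_n(s,\cdot)$. We may assume $q\ge1$, since
otherwise $\Cb_n$ and $\Psi\tilde\B_n$ both vanish. Let $v_j$ be the
$\fl{qu_j}$th smallest of the $U_{ij}$ with $\fl{ns}<i\le\fl{nt}$, and let
$v_j=0$ if $\fl{qu_j}=0$. For $i$ in this window,
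\begin{equation}\label{eq:rank}
\hat\bU_i^{\fl{ns}+1:\fl{nt}}\le\bu\iff\bU_i\le\bv .
\end{equation}
Also $\beta(\bv^{(j)})=n^{-1/2}(\fl{qu_j}-qv_j)$. It follows that
\begin{equation}\label{eq:id}
\Cb_n(s,t,\bu)=\beta(\bv)+\frac q{\sqrt n}\{C(\bv)-C(\bu)\},\qquad
\Bigl|\frac q{\sqrt n}(v_j-u_j)+\beta(\bv^{(j)})\Bigr|\le\frac1{\sqrt n}.
\end{equation}
Move from $\bu$ to $\bv$ one coordinate at a time. The one-dimensional mean
value theorem gives
$C(\bv)-C(\bu)=\sum_j\dot C_j(\mathbf z_j)(v_j-u_j)$ for points $\mathbf z_j$
with $\|\mathbf z_j-\bu\|_\infty\le\|\bv-\bu\|_\infty$. Inserting this in
\eqref{eq:id} and using $0\le\dot C_j\le1$, we get
\begin{align}
|(\Cb_n-\Psi\tilde\B_n)(s,t,\bu)|\le{}&|\beta(\bv)-\beta(\bu)|
+\sum_{j=1}^d|\beta(\bv^{(j)})-\beta(\bu^{(j)})|\notag\\
&+\sum_{j=1}^d|\dot C_j(\mathbf z_j)-\dot C_j(\bu)|\,|\beta(\bu^{(j)})|
+\frac d{\sqrt n}.\label{eq:err}
\end{align}

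Fix $\delta\in(0,1/2)$, let $n>1/\delta$, and write $w=w_\delta(\tilde\B_n)$.
If $t-s\le\delta$, then $\|\beta\|_\infty\le w$, so \eqref{eq:err} is at most
$(3d+2)w+dn^{-1/2}$.

If $t-s>\delta$, then $q\ge n\delta-1$, and \eqref{eq:id} gives
\begin{equation}\label{eq:eta}
\|\bv-\bu\|_\infty\le\eta_n:=
\frac{\sqrt n\,(2\|\tilde\B_n\|_\infty+1)}{n\delta-1}=o_\Pr(1).
\end{equation}
On the event $\eta_n\le\delta/2$, each of the first $d+1$ terms of
\eqref{eq:err} is at most $2w$. So is the $j$th term of the last sum when
$u_j\notin[\delta,1-\delta]$, because $\beta(\bu^{(j)})$ vanishes at
$u_j\in\{0,1\}$. When $u_j\in[\delta,1-\delta]$, that term is at most
$2\|\tilde\B_n\|_\infty$ times the modulus of continuity at $\eta_n$ of
$\dot C_j$ on the compact set $\{\delta/2\le u_j\le1-\delta/2\}$. This is
$o_\Pr(1)$ by Condition~\ref{c:pd}.

None of these bounds depends on $(s,t,\bu)$. Hence
\[
\|\Cb_n-\Psi\tilde\B_n\|_\infty\le(4d+2)\,w_\delta(\tilde\B_n)+o_\Pr(1).
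\]
Letting $n\to\infty$ and then $\delta\downarrow0$ proves the first assertion.
The second follows from the continuity of $\Psi$. \qed

\section{Proof of Proposition~\ref{prop:boot}}\label{app:boot}

Theorem~\ref{thm:clt} implies Condition~\ref{c:weak}, so Theorem~\ref{thm:cop}
applies. By these two theorems and the continuity of $\Psi$, it remains to show
that $\|\hat\Cb_n^{(m)}-\Psi\tilde\B_n^{(m)}\|_\infty=o_\Pr(1)$ for
$1\le m\le M$.

Let $\bv=\bv(\bu)$ be as in Appendix~\ref{app:cop}, for the window
$(s,t)=(0,1)$. By \eqref{eq:rank},
\[
\hat\B_n^{(m)}(s,\bu)=\tilde\B_n^{(m)}(s,\bv)-\tilde\B_n(1,\bv)\,\bar\xi_n(s),
\qquad\bar\xi_n(s)=\frac1n\sum_{i=1}^{\fl{ns}}\xi_i^{(m)} .
\]
For fixed $s$, $\E\bar\xi_n(s)^2\le(2\ell_n+1)/n\to0$. For any integer $k\ge1$,
the Cauchy--Schwarz inequality gives
\[
\|\bar\xi_n\|_\infty\le\max_{0\le l\le k}|\bar\xi_n(l/k)|
+\Bigl(\frac1k+\frac1n\Bigr)^{1/2}
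\Bigl\{\frac1n\sum_{i=1}^n(\xi_i^{(m)})^2\Bigr\}^{1/2}.
\]
Letting $n\to\infty$ and then $k\to\infty$ shows that
$\|\bar\xi_n\|_\infty=o_\Pr(1)$. Together with \eqref{eq:eta} and the
asymptotic equicontinuity of $\tilde\B_n^{(m)}$, this yields
\begin{equation}\label{eq:hat}
\|\hat\B_n^{(m)}-\tilde\B_n^{(m)}\|_\infty=o_\Pr(1).
\end{equation}

Since $\Psi$ is bounded and the $\dot C_{j,n}$ are uniformly bounded,
\eqref{eq:hat} implies that, uniformly in $(s,t,\bu)$,
\[
(\hat\Cb_n^{(m)}-\Psi\tilde\B_n^{(m)})(s,t,\bu)
=\sum_{j=1}^d\{\dot C_j(\bu)-\dot C_{j,n}(\bu)\}
\{\tilde\B_n^{(m)}(t,\bu^{(j)})-\tilde\B_n^{(m)}(s,\bu^{(j)})\}+o_\Pr(1).
\]
Fix $\delta\in(0,1/2)$. Where $u_j\in[\delta,1-\delta]$, the $j$th term is
uniformly $o_\Pr(1)$ by Condition~\ref{c:est} and \eqref{eq:ui}. Elsewhere it
is at most $2(K+1)\,w_\delta(\tilde\B_n^{(m)})$ in absolute value, because
$\tilde\B_n^{(m)}(\cdot,\bu^{(j)})$ vanishes at $u_j\in\{0,1\}$. Letting
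$n\to\infty$ and then $\delta\downarrow0$ completes the proof. \qed

\end{document}
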